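# Balanced Connected Partition Has Approximation Threshold Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balanced Connected Partition asks to split a vertex-weighted graph into $k$ connected parts, either minimizing the heaviest part or maximizing the lightest. The best known approximation ratio for both objectives was 3. We give polynomial-time 2-approximations for both, and prove that any smaller constant ratio is NP-hard to achieve, even on planar graphs with unit weights. The algorithms come from a weighted blossom decomposition. The same decomposition gives a $2\ell k$-vertex kernel for Component Order Connectivity in polynomial time, which was also open.

## 1. Introduction

A vertex set is *connected* if it is nonempty and induces a connected subgraph. A *connected partition* is a partition of the vertex set into connected sets.

An instance of **Balanced Connected Partition (BCP)** consists of a connected graph $G=(V,E)$, nonnegative integer vertex weights $w$ given in binary, and an integer $1\le k\le |V|$. We seek a connected partition with $k$ parts. **Min-Max BCP** minimizes the largest weight of a part, and **Max-Min BCP** maximizes the smallest.

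### Previous results

Both problems are solvable exactly on trees [12]. On general graphs, Chlebíková [8] gave a $4/3$-approximation for Max-Min BCP with $k=2$. For Min-Max BCP, ratio $k/2$ is known with unit weights [7] and $k/2+\varepsilon$ with general weights [16].

The best known ratio for general $k$ is **3** for both objectives, due to Casel, Friedrich, Issac, Niklanovits and Zeif [3]. Ratio 2 was known for claw-free graphs [2]. Chataigner, Salgado and Wakabayashi [5] proved that ratios below **6/5** are NP-hard for Max-Min BCP. We know of no larger lower bound for either objective.

**Component Order Connectivity** asks whether deleting at most $k$ vertices can leave only components with at most $\ell$ vertices. The case $\ell=1$ is Vertex Cover. Kumar and Lokshtanov [14] reduce any instance to $2\ell k$ vertices in time exponential in $\ell$. The best bound obtained in polynomial time is $3\ell k$ [3]. Casel, Friedrich, Niklanovits, Simonov and Zeif [4] reach $2\ell k$ in time exponential in a packing number, and leave polynomial time open.

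### New results

**Theorem 1.** Min-Max BCP and Max-Min BCP have deterministic polynomial-time 2-approximation algorithms.

**Theorem 2.** For every fixed $\varepsilon>0$, it is NP-hard to approximate either problem within $2-\varepsilon$, even on planar graphs with unit weights.

**Theorem 3.** Component Order Connectivity has a kernel with at most $2\ell k$ vertices, computable in polynomial time when both $\ell\ge1$ and $k$ are part of the input.

The Max-Min algorithm follows from an approximate duality of Tutte–Berge type.

**Theorem 4.** Given a graph with nonnegative rational vertex weights and a rational $\lambda>0$, one can find in polynomial time $q$ disjoint connected sets, each of weight at least $\lambda$, and a vertex set $S$ such that
$$q\ \ge\ |S|+\sum_{K\text{ component of }G-S}\left\lfloor \frac{w(K)}{2\lambda}\right\rfloor .$$

For any $S$, the right-hand side is an upper bound on the number of disjoint connected sets of weight at least $2\lambda$.

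### Ideas and credit

Our starting point is the work of Du, Eppstein, Goodrich and Lueker [10] on geographic anonymization. There the number of parts is free and each part must reach a given weight. They traverse a spanning tree and cut off a part as soon as it is heavy enough. On a path this is the Next Fit rule, which produces parts of less than twice the threshold and one leftover. Their further losses come from the leftover and from vertices of high degree.

We remove both losses. On a *cycle*, Next Fit can place the leftover anywhere. A suitable cycle can therefore be treated as a single vertex that carries only the leftover weight, much as in Edmonds' matching algorithm [11]. Vertices that are real bottlenecks are handled by a fractional assignment. That part, including the use of heads and bodies, builds on [3] and on the forest rounding of [15].

The hardness proofs use two further devices from [10]: connectors that transmit a parity, and vertices too heavy to share a part. For Min-Max BCP we add a path gadget in the style of [13] and the tree amplification used for confluent flows in [6].

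We use two elementary facts throughout. In a connected graph, any nonempty family of disjoint connected sets extends to a connected partition with the same number of parts. Also, a connected partition with fewer than $k\le|V|$ parts can be refined to one with exactly $k$ parts.

## 2. Weighted blossoms

In Sections 2 and 3, all vertex weights are rationals in $[0,1)$, and $G$ need not be connected. A set is *heavy* if its weight is at least 1, and *light* otherwise. A *packing* is a family of disjoint connected heavy sets. Two disjoint sets are *adjacent* if an edge joins them.

**Lemma 5 (Next Fit).** A sequence of numbers in $[0,1)$ with sum at least $2q-1$ contains $q$ disjoint intervals, each with sum at least 1.

*Proof.* Scan the sequence and close an interval as soon as its sum reaches 1. Each closed interval has sum below 2, and the leftover has sum below 1. If at most $q-1$ intervals were closed, the total would be below $2q-1$. ∎

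**Definition.** A *blossom* is a connected set $B$ with an integer *rank* $\rho(B)\ge0$ and *residue* $r(B)=w(B)-2\rho(B)$, built by the following rules.

1. A single vertex is a blossom of rank 0.
2. Let $B_1,\dots,B_t$, with $t\ge2$, be disjoint blossoms such that $B_i$ is adjacent to $B_{i+1}$ for every $i$, with indices modulo $t$. Suppose that $2m\le\sum_i r(B_i)<2m+1$ for an integer $m\ge0$. Then $\bigcup_i B_i$ is a blossom of rank $m+\sum_i\rho(B_i)$, with *children* $B_1,\dots,B_t$.

Every residue lies in $[0,1)$. We store each blossom together with its construction. For a family of disjoint blossoms, $\rho$ and $r$ denote sums over its members, and the family is *connected* if its union is.

By repeated use of rule 2 with $t=2$ and $m=0$, a connected family of residue below 1 can be *merged* into one blossom. Ranks and residues add under merging.

A *group* is a connected family of residue at least 1. For weights $w'\ge w$, put $r'(B)=w'(B)-2\rho(B)$, and define *$w'$-groups* using $r'$. The weights $w'$ need not be below 1.

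**Lemma 6 (packing).** Let $\mathcal B$ be a family of disjoint blossoms and let $w'\ge w$. Given $q$ disjoint $w'$-groups in $\mathcal B$, one can find a $w'$-packing of size $q+\rho(\mathcal B)$ inside $\bigcup\mathcal B$ in polynomial time.

*Proof.* If all members of $\mathcal B$ are single vertices, the unions of the groups form the packing. Otherwise replace a non-singleton member $B$ by its children $B_1,\dots,B_t$. This lowers $\rho(\mathcal B)$ by the number $m$ in rule 2, so it suffices to gain $m$ groups.

If $B$ belongs to no group, Lemma 5 gives $m$ new groups among its children.

Suppose $B$ belongs to a group $\mathcal F$. Distribute the other members of $\mathcal F$ among the children to obtain disjoint connected families $\mathcal D_i\ni B_i$. Then
$$\sum_i r'(\mathcal D_i)=r'(\mathcal F)+2m\ge 2m+1 .$$

- If every $r'(\mathcal D_i)<1$, Lemma 5 gives $m+1$ groups.
- Otherwise some $\mathcal D_i$ is a group. The other children, in the order $B_{i+1},\dots,B_{i-1}$, have original residues summing to more than $2m-1$. Lemma 5 gives $m$ further groups among them.

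In both cases $m+1$ groups replace $\mathcal F$. There are fewer than $|V|$ replacements in total. ∎

The next lemma says that the leftover of a blossom can be placed at any vertex.

**Lemma 7 (tiling).** Given a blossom $B$, weights $w'\ge w$ and a vertex $v\in B$, one can find one of the following in polynomial time:

- **(A)** a $w'$-packing of size $\rho(B)+1$ in $B$;
- **(B)** a partition of $B$ into $\rho(B)$ connected sets of $w'$-weight in $[1,2)$, called *tiles*, and one connected $w'$-light *root set* containing $v$.

In outcome (B), the root set necessarily has $w'$-weight at least $r(B)$.

*Proof.* We use induction on the construction of $B$. A single vertex is immediate. Otherwise number the children cyclically so that $v\in B_t$. For $i<t$, choose an edge $y_iz_{i+1}$ with $y_i\in B_i$ and $z_{i+1}\in B_{i+1}$. Put $y_t=v$. We will use the following observation.

> $(*)$ If a cyclic interval $I$ of children has $r(I)<1$ and contains a $w'$-packing of size $\rho(I)+1$, then we obtain (A).

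Indeed, the remaining children have total residue greater than $2m-1$. By Lemmas 5 and 6, they contain a packing whose size is $m$ plus their total rank.

Process the children in order. Before step $i$, the set $B_1\cup\dots\cup B_{i-1}$ is partitioned into tiles and a $w'$-light *carry* $L$. The carry is either empty, or connected and contains $y_{i-1}$. Let $I$ be the interval of children processed since the carry was last empty. We maintain that $\bigcup I$ consists of $L$ and exactly $\rho(I)$ tiles. In particular, $r(I)\le w'(L)$.

*Case 1: $w'(L)+r(B_i)<1$, or $i=t$.* If $L$ is nonempty, add $w'(L)$ to the weight of $z_i$. Recurse on $B_i$ with root $y_i$, and attach $L$ to the returned set containing $z_i$, if there is one.

- With outcome (B), the root set becomes the new carry.
- With outcome (A) and $i<t$, apply $(*)$ to $I\cup\{B_i\}$.

*Case 2: $w'(L)+r(B_i)\ge1$ and $i<t$.* Here $L$ is nonempty. Recurse on $B_i$ with weights $w'$ and root $z_i$.

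- With outcome (A), apply $(*)$ to $\{B_i\}$.
- With outcome (B), the union of $L$ and the root set is connected and has weight in $[1,2)$. It becomes a tile, and the carry becomes empty.

Suppose we reach step $t$, having formed $N$ tiles before it. Then
$$2N+1>w(B\setminus B_t)>2\rho(B)-2\rho(B_t)-1,$$
so $N\ge\rho(B)-\rho(B_t)$. If this inequality is strict, or if the last call returns (A), we have outcome (A). Otherwise we have outcome (B).

Each child is called at most once, and each call uses $(*)$ at most once. The running time is therefore polynomial. ∎

We also need a variant of the divide-or-cut step of [3].

**Lemma 8.** Let $H$ be a connected graph with vertex weights in $[0,1)$ and total weight at least 2. In polynomial time one can find one of the following:

1. two disjoint connected heavy sets;
2. a vertex $c$ such that every component of $H-c$ is light;
3. a partition into three pairwise adjacent connected light sets.

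*Proof.* Maintain a partition $(A,K)$ of $V(H)$ into connected sets with $A$ light. Initially $A$ is a leaf of a spanning tree. Choose $c\in K$ adjacent to $A$, and let $K_1,\dots,K_s$ be the components of $H[K]-c$.

Suppose some $K_i$ is heavy. Its complement is connected and properly contains $A$. If the complement is heavy, we have outcome 1. Otherwise it becomes the new $A$, and we repeat.

Now suppose all $K_i$ are light. Add to $A$, one at a time, those $K_i$ that are adjacent to $A$. If the set never becomes heavy, we have outcome 2. Otherwise we reach a light set $A'$ and a component $K_j$ such that $A'\cup K_j$ is heavy. The remaining set $Z$ contains $c$, is connected, and is adjacent to both $A'$ and $K_j$. If $Z$ is heavy we have outcome 1, and otherwise outcome 3. ∎

## 3. The decomposition

### Supplies

Consider disjoint blossoms together with further disjoint connected sets of weight below 2, called *hubs*. A *supply* assigns a number $f(B,h)\ge0$ to each adjacent blossom–hub pair, subject to
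$$\sum_h f(B,h)\le r(B),\qquad \operatorname{load}(h):=w(h)+\sum_B f(B,h)\le2 .$$
A blossom is *spent*, or a hub *full*, if its inequality is tight. A supply is a flow in a bipartite network, so the following operations take polynomial time.

- **(F1)** Augmenting paths turn any supply into a maximum supply. No load decreases, and no blossom gives less in total.
- **(F2)** Given a maximum supply, search from the unspent blossoms. Move from a blossom to every adjacent hub, and from a hub to every blossom that gives it a positive amount. Every hub reached is full, since otherwise there would be an augmenting path.
- **(F3)** Alternately raising and lowering $f$ around cycles makes its support a forest, without changing any total. We always assume this has been done. Isolated nodes count as trees.
- **(F4)** We can arrange that each tree has at most one non-full hub, while full hubs stay full and all blossom totals are unchanged. To do so, shift along the path between two non-full hubs until an edge vanishes or one of them becomes full, and repeat. Symmetrically, we can instead arrange that each tree has at most one unspent blossom, while spent blossoms stay spent and all loads are unchanged.

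Root the support forest arbitrarily, and let $x$ be a full hub consisting of one vertex. The *star* of $x$ consists of the singleton blossom $\{x\}$ and the blossoms immediately below $x$ in the forest. The parent of $x$ gives it less than 1, so the star is a group. **Distinct stars are disjoint, and no star contains a blossom that is a root.**

**Theorem 9.** In polynomial time one can partition $V$ into a set $X$, the members of a family $\mathcal C$ of blossoms, and a set $R$, with the following properties. All the objects named are computed.

- **(D1)** Each $C\in\mathcal C$ is a component of $G-X$, and has a partition into $\rho(C)+1$ connected sets of weight below 2.
- **(D2)** There is a supply from $\mathcal C$ to the vertices of $X$ in which every $x\in X$ is full.
- **(D3)** $R$ contains a packing of size at least $w(R)/2$.
- **(D4)** $R$ has a partition into at most $w(R)$ connected sets of weight at most 2.

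*Proof.* The algorithm runs in phases, starting from the empty packing. A phase receives a packing of size $q$. It either *augments*, meaning that it finds a packing of size $q+1$, or outputs the decomposition. There are at most $|V|+1$ phases.

During a phase, $V$ is partitioned into

- *heads*, which are single vertices;
- *bodies*, which are connected sets of weight in $[1,2)$;
- a family $\mathcal B$ of blossoms.

We maintain a supply from $\mathcal B$ to the heads in which every head is full, and the identity
$$\#\text{heads}+\#\text{bodies}+\rho(\mathcal B)=q. \tag{1}$$

To start a phase, grow a connected subset of each packing member, one vertex at a time, until it becomes heavy. These subsets are the bodies. All other vertices are singleton blossoms, and there are no heads.

When applying Lemma 6, we also regard heads and body vertices as singleton blossoms. Each body is then a group. By (1), to augment it suffices to exhibit $\#\text{heads}+\#\text{bodies}+1$ disjoint groups.

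Repeat the following steps.

**Step 1: two blossoms $B,B'\in\mathcal B$ are adjacent.**

If $r(B)+r(B')<1$, merge them and add their supplies.

Otherwise $\{B,B'\}$ is a group. If $B$ and $B'$ lie in different trees of the support, root those trees at $B$ and $B'$. The stars, the bodies and $\{B,B'\}$ give an augmentation.

It remains to treat the case in which the support contains a path
$$B=B_0,\ x_1,\ B_1,\ \dots,\ x_m,\ B_m=B' .$$
Let $\mathcal D_i$ consist of $\{x_i\}$ and the support neighbors of $x_i$ other than $B_{i-1}$ and $B_i$. The terms of
$$B_0,\ \mathcal D_1,\ B_1,\ \dots,\ \mathcal D_m,\ B_m \tag{2}$$
are disjoint, connected and cyclically adjacent. Their total residue $\sigma$ is at least $2m$, because $x_1,\dots,x_m$ are full.

Root the tree at $B_0$. The stars of all other heads avoid (2), so $m+1$ disjoint groups inside (2) give an augmentation. There are three cases.

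*(a) Some $\mathcal D_j$ has residue at least 1.* Take the $m+1$ families
$$\{B_0,B_m\},\qquad \mathcal D_j,\qquad \mathcal D_i\cup\{B_i\}\ \ (i<j),\qquad \mathcal D_i\cup\{B_{i-1}\}\ \ (i>j).$$
They are disjoint. Each family of the last two kinds contains a full head and all but one of its suppliers, so it is a group. We augment.

*(b) Every $r(\mathcal D_i)<1$, and $\sigma\ge2m+1$.* Lemma 5 applied to (2) gives $m+1$ groups. We augment.

*(c) Every $r(\mathcal D_i)<1$, and $\sigma<2m+1$.* Merge each $\mathcal D_i$, and turn (2) into one blossom of residue $\sigma-2m$ by rule 2. We lose $m$ heads and gain rank $m$, so (1) is preserved. The loads of $x_1,\dots,x_m$ accounted for $2m$ of $\sigma$. Hence the members of (2) gave at most $\sigma-2m$ to other heads, and the new blossom can take over these supplies.

**Step 2: the blossoms of $\mathcal B$ are pairwise nonadjacent.**

Treat both heads and bodies as hubs, and extend the supply to a maximum one by (F1). The heads remain full. If no body is full, go to Step 3.

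Otherwise choose a full body $P$, and discard the supplies to all other bodies. Let $H$ be the graph whose nodes are the vertices of $P$ and the blossoms supplying $P$. Adjacency is inherited from $G$, and node weights are residues. Then $H$ is connected and has total weight $\sigma\ge2$. Apply Lemma 8.

*Outcome 1.* Root the tree containing $P$ at $P$. All stars avoid $H$. The stars, the other bodies and the two groups in $H$ give an augmentation.

*Outcome 2.* Since $P$ is connected and heavy, $c$ is a vertex of $P$. Make $c$ a head, and merge each component of $H-c$ into a blossom. Each new blossom is adjacent to $c$. It gives the old heads what its members gave them. It gives $c$ the weight of its vertices in $P$, plus what its members gave $P$. This is a valid supply, and $c$ is full. One body has been replaced by one head.

*Outcome 3.* Here $2\le\sigma<3$. Merge each of the three sets, and combine them by rule 2 with $m=1$. The new blossom has residue $\sigma-2$. Since $P$ was full, the nodes of $H$ gave at most $\sigma-2$ to heads, and the new blossom takes over these supplies. One body has been replaced by one unit of rank.

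Step 2 decreases the number of bodies. Step 1 leaves the bodies unchanged and decreases $|\mathcal B|$. So within $O(|V|^2)$ steps we augment or reach Step 3.

**Step 3: extract the decomposition.**

Apply Lemma 7 to every $B\in\mathcal B$, with $w'=w$ and any root. Suppose it returns (A) for some $B$. Keep only the supplies to heads, and root the tree containing $B$ at $B$. Lemma 6, applied to the stars and bodies, gives a packing of size $q-\rho(B)$ outside $B$. Together with (A), this is an augmentation.

We may therefore assume that each $B\in\mathcal B$ is partitioned into $\rho(B)+1$ connected sets of weight below 2.

Let $X$ be the set of hubs reached in (F2). They are full, so they are heads. Let $\mathcal C$ consist of the blossoms all of whose neighbors lie in $X$, and let $R$ be the rest of $V$. Since blossoms are pairwise nonadjacent, every reached blossom belongs to $\mathcal C$. This gives (D1) and (D2).

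Every blossom in $R$ is spent, is adjacent to a hub in $R$, and supplies only hubs in $R$. Hubs in $R$ receive nothing from $\mathcal C$. Therefore
$$w(R)=\sum_{\text{hubs }h\subseteq R}\operatorname{load}(h)+2\sum_{B\in\mathcal B,\ B\subseteq R}\rho(B). \tag{3}$$

Apply Lemma 6 to the stars and bodies in $R$. The resulting packing has one member for each hub and one for each unit of rank. Loads are at most 2, so (3) gives (D3).

For (D4), use (F4) inside $R$ so that each tree has at most one non-full hub. That hub is a body and has load at least 1. A tree with $j\ge1$ hubs therefore has total load at least $2j-1$. It also has at most $j-1$ blossoms of support degree at least 2. Form parts as follows.

- Split each blossom $B$ of positive rank into its $\rho(B)+1\le2\rho(B)$ sets.
- Make each rank-0 blossom of degree at least 2 a part by itself.
- Make each hub, together with the rank-0 blossoms of degree 1 that supply it, one part. These blossoms are spent, so the part weighs at most the load of the hub.
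- A rank-0 blossom of degree 0 is spent and so has weight 0. Add it to the part of an adjacent hub in $R$.

All parts are connected and weigh at most 2. The second and third rules create at most $2j-1$ parts for a tree with $j$ hubs. By (3), there are at most $w(R)$ parts in total.

Finally, all supplies can be kept integer multiples of $1/D$, where $D$ is a common denominator of the weights. Thus all numbers have polynomial length. ∎

## 4. The algorithms

### 4.1 Duality and Max-Min BCP

*Proof of Theorem 4.* Scale so that $\lambda=1$. Let $Z$ be the set of vertices of weight at least 1. Apply Theorem 9 to $G-Z$, and put $S=Z\cup X$.

By (D2) and Lemma 6, the set $X\cup\bigcup\mathcal C$ contains a packing of size $|X|+\rho(\mathcal C)$. Add the singletons of $Z$ and the packing from (D3). The total size is
$$q\ge |S|+\rho(\mathcal C)+w(R)/2 .$$
Each $C\in\mathcal C$ has $\lfloor w(C)/2\rfloor=\rho(C)$, and the other components of $G-S$ partition $R$. ∎

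*Proof of Theorem 1 for Max-Min BCP.* For an integer $T\ge1$, apply Theorem 4 with $\lambda=T/2$.

- If $q\ge k$, extend $k$ of the sets to a connected partition. Its value is at least $T/2$, and we say that $T$ *succeeds*.
- If $q<k$, there are no $k$ disjoint connected sets of weight at least $T$. Hence $\mathrm{OPT}<T$.

The value $T=0$ succeeds with any connected $k$-partition, and $T=2w(V)+1$ fails. Bisection, which needs no monotonicity here, finds a successful $T$ such that $T+1$ fails. By integrality $\mathrm{OPT}\le T$, and our partition has value at least $T/2$. ∎

### 4.2 Min-Max BCP

We use the following theorem of Shmoys and Tardos [17].

> Given a fractional assignment of jobs to machines, with nonnegative processing times and costs, one can find in polynomial time an integral assignment within its support that costs no more. Each machine's load exceeds its fractional load by at most the largest processing time of a job in its support.

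**Proposition 10.** Let $G$ be connected, with weights in $[0,1)$ and $w(V)>0$. Let $p$ be the least number of parts in a connected partition whose parts weigh at most 1. In polynomial time one can find a connected partition with at most $p$ parts, each of weight at most 2.

*Proof.* Apply Theorem 9. An *assignment* consists of numbers $g(C,x)\ge0$, for adjacent $C\in\mathcal C$ and $x\in X$, satisfying
$$u_C:=r(C)-\sum_x g(C,x)\ge0,\qquad w(x)+\sum_C g(C,x)\le1 .$$
Put $y_C=u_C/r(C)$, with $y_C=0$ when $r(C)=0$. Define
$$\Phi(g)=\sum_{C\in\mathcal C}(y_C-u_C).$$
This function is linear and nondecreasing in each $u_C$. Compute a minimizer $g$ by linear programming.

Scaling down the supply in (D2) gives an assignment in which every $x\in X$ has load exactly 1. Hence augmenting $g$ to a maximum flow makes every load exactly 1. No $u_C$ increases, so $g$ remains optimal. We then have $w(V)=w(R)+2\rho(\mathcal C)+|X|+\sum_C u_C$, and so
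$$w(V)+\Phi(g)=w(R)+2\rho(\mathcal C)+|X|+\sum_C y_C. \tag{4}$$

*The quantity (4) is at most $p$.* Fix a partition attaining $p$, and call $1-w(P)$ the *slack* of a part $P$. The total slack is $p-w(V)$.

Let $a_C$ be the weight of the vertices of $C$ that lie in parts meeting $X$. If a part $P$ meets $X$, then every component of $G[P\cap C]$ has a neighbor in $P\cap X$. Send the weight of that component to such a neighbor. Every load is then at most 1. Scale down the amounts sent by $C$ so that they total $\min(a_C,r(C))$. This gives an assignment $g^*$, with corresponding values $u_C^*$ and $y_C^*$.

If $u^*_C=0$, then $C$ contributes nothing to $\Phi(g^*)$. If $u_C^*>0$, the parts contained in $C$ have total weight $2\rho(C)+u_C^*$. There are therefore at least $2\rho(C)+1$ of them, and their total slack is at least $1-u_C^*\ge y_C^*-u_C^*$. Summing over $C$ gives
$$p-w(V)\ge\Phi(g^*)\ge\Phi(g).$$

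*Construction of a partition with at most (4) parts.* The jobs are the rank-0 members of $\mathcal C$ of positive weight. On machine $x\in X$, job $C$ has time $w(C)=r(C)<1$ and cost 0. On one extra machine it has time 0 and cost 1. Assign the fraction $g(C,x)/r(C)$ of job $C$ to $x$, assign the fraction $y_C$ to the extra machine, and round by [17].

Now form parts as follows.

- Each $x\in X$ together with its jobs is a connected part of weight at most 2.
- Each job on the extra machine is a part. There are at most $\sum_C y_C$ such jobs.
- Each $C\in\mathcal C$ of weight 0 joins the part of a neighbor in $X$. Such a neighbor exists because $G$ is connected and $w(V)>0$.
- Each $C\in\mathcal C$ of positive rank is split by (D1) into at most $2\rho(C)$ parts.
- The set $R$ is split by (D4).

The number of parts is at most the right-hand side of (4). ∎

*Proof of Theorem 1 for Min-Max BCP.* Assume $w(V)>0$, since otherwise any partition is optimal. For an integer $T\ge w_{\max}$, divide all weights by $T+\frac14$ and apply Proposition 10. The returned parts have original weight at most $2T+\frac12$, and hence at most $2T$.

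If there are at most $k$ parts, refine them to exactly $k$, and say that $T$ succeeds. Otherwise $p>k$, so $\mathrm{OPT}>T$.

The value $T=w(V)$ succeeds. We count $T=w_{\max}-1$ as a failure, since $\mathrm{OPT}\ge w_{\max}$. Bisection finds a successful $T$ such that $T-1$ fails. Then $\mathrm{OPT}\ge T$, and our partition has value at most $2T$. ∎

### 4.3 The kernel

*Proof of Theorem 3.* Put $\lambda=\ell+1/(2|V|+1)$, and give every vertex weight $1/\lambda$. A set is then heavy exactly when it has more than $\ell$ vertices. Let $\tau(G)$ be the least size of a vertex set meeting every connected heavy set. The question is whether $\tau(G)\le k$.

Apply Theorem 9. Let $\mathcal C_0$ consist of the rank-0 members of $\mathcal C$, and compute a maximum supply from $\mathcal C_0$ to $X$.

*Case 1: some member of $\mathcal C_0$ is unspent.* The search (F2) reaches a nonempty family $\mathcal S\subseteq\mathcal C_0$ and a set $Y\subseteq X$. The members of $\mathcal S$ are light components of $G-Y$. The stars of $Y$ give a packing of size $|Y|$ inside $Y\cup\bigcup\mathcal S$. Consequently
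$$\tau(G)=|Y|+\tau\Bigl(G-Y-\bigcup\mathcal S\Bigr).$$
Delete these vertices, decrease $k$ by $|Y|$, and start again. If $k$ becomes negative, answer no.

*Case 2: every member of $\mathcal C_0$ is spent.* Extend the supply to a maximum supply from all of $\mathcal C$. By (D2), every $x\in X$ is now full. By (F1) and (F4), we may assume that all of $\mathcal C_0$ is still spent and that each tree has at most one unspent blossom. Let $\mathcal U$ be the family of unspent blossoms, and use its members as roots.

The stars avoid $\mathcal U$. By Lemma 6 and (D3), there is a packing outside $\bigcup\mathcal U$ of size at least
$$w(R)/2+|X|+\rho(\mathcal C\setminus\mathcal U).$$

Every solution also has at least $\rho(C)+1$ vertices in each $C\in\mathcal U$. Indeed, $\rho(C)\ge1$, so $C$ contains a connected heavy set by Lemma 6, and the solution contains some $v\in C$. Lemma 7 with root $v$ gives either $\rho(C)+1$ disjoint connected heavy sets, or $\rho(C)$ such sets avoiding $v$. Hence
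$$\tau(G)\ge w(R)/2+|X|+\rho(\mathcal C)+|\mathcal U| .$$

On the other hand, only members of $\mathcal U$ have unused residue, so
$$w(V)\le w(R)+2|X|+2\rho(\mathcal C)+|\mathcal U|\le2\tau(G).$$
Thus $|V|\le2\lambda\tau(G)<2\ell\tau(G)+1$, which gives $|V|\le 2\ell\tau(G)$. If $|V|>2\ell k$, answer no. Otherwise output the current instance. ∎

## 5. Hardness: proof of Theorem 2

We reduce from **Planar Monotone 3-SAT**, which is NP-complete [1]. Each clause has at most three literals, either all positive or all negative. The input includes a planar drawing of the variable–clause incidence graph. In it, the variables lie along a horizontal line, the positive clauses and their edges lie above the line, and the negative ones lie below.

Fix a large integer constant $M$. We first construct weighted instances. Both constructions have distinguished vertices of weight $M$, called *anchors*, and $k$ is the number of anchors.

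### 5.1 Max-Min BCP

Replace each variable by a cycle
$$t_1,a_1,z_1,b_1,\ t_2,a_2,z_2,b_2,\ \dots,\ t_d,a_d,z_d,b_d .$$
The $t_i$ are anchors, the $z_i$ are *prizes* of weight $M$, and the $a_i$ and $b_i$ are *connectors* of weight 1. Draw the cycle so that it crosses the horizontal line at two anchors. Join consecutive variable cycles by an edge between anchors on the line.

Each clause is an anchor. For each positive literal, join the clause to $M$ connectors $a_i$ on the upper side of that variable's cycle. For each negative literal, join it to $M$ connectors $b_i$ on the lower side. Use disjoint stretches of the cycle for different occurrences, in the order given by the drawing. A length $d\ge3$ linear in the formula size suffices. The graph is connected and planar.

**If the formula is satisfiable, then $\mathrm{OPT}\ge2M$.** For a true variable, give $b_i$ and $z_i$ to $t_{i+1}$ for every $i$, with indices modulo $d$. For a false variable, give $a_i$ and $z_i$ to $t_i$. Each clause takes the $M$ connectors of one true literal, all of which are unused. These $k$ disjoint connected sets each weigh at least $2M$, and they extend to a partition.

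**If the formula is unsatisfiable, then $\mathrm{OPT}\le M+2$.** Suppose every part weighs more than $M+2$. Deleting the anchors leaves only the paths $a_iz_ib_i$, each of weight $M+2$. So every part contains an anchor, and hence exactly one.

The part of $t_i$ lies within $t_i$ and its two neighboring paths. To exceed weight $M+2$, it must contain $z_{i-1}$ or $z_i$. A cycle has equally many anchors and prizes, so each of its anchors takes exactly one prize. There are only two possibilities:

- every $t_{i+1}$ takes $z_i$ through $b_i$, in which case we call the variable true;
- every $t_i$ takes $z_i$ through $a_i$, in which case we call it false.

The part of each clause must contain a connector adjacent to that clause. This connector is not used in the way just described, so its literal is true. The formula is therefore satisfiable, a contradiction.

### 5.2 Min-Max BCP

Let the formula have $\nu$ variables. Build a planar *gadget* as follows.

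- Take vertices $s_0,\dots,s_\nu$. For variable $i$, join $s_{i-1}$ to $s_i$ by an upper and a lower path. The upper path has one internal vertex for each positive occurrence of the variable, and the lower path has one for each negative occurrence, in drawing order. Give each path one extra internal vertex so that the graph is simple. All these vertices have weight 0.
- For each clause, add a vertex of weight 1 adjacent to its occurrence vertices.
- Attach to each occurrence vertex a pendant *side exit* of weight 1.

Call $s_0$ the *entrance* and $s_\nu$ the *main exit*.

Arrange copies of the gadget in a tree with $M$ levels, starting with one copy on level 1. Every exit, main or side, on a level $j<M$ is joined by an edge to the entrance of its own new copy on level $j+1$. Every exit on level $M$ is joined to its own new anchor. All joining edges are bridges, so the graph is connected and planar. Its size is polynomial because $M$ is constant.

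**If the formula is satisfiable, then $\mathrm{OPT}\le M+2$.** In every gadget, choose the zero-weight route from entrance to main exit that follows the side of the false literal for each variable. Connect each clause vertex, through the occurrence vertex of one true literal, to the corresponding side exit. These paths are disjoint from one another and from the route.

From the top entrance, and from every side exit, follow joining edges and chosen routes down to an anchor. This gives disjoint connected sets, one for each anchor. Each contains at most one side exit and at most one clause vertex, so it weighs at most $M+2$. All uncovered vertices have weight 0, so extending to a partition adds no weight.

**If the formula is unsatisfiable, then $\mathrm{OPT}\ge2M$.** Suppose every part weighs less than $2M$. No part contains two anchors, so every part contains exactly one.

Let $P$ be the part containing the top entrance, and let $Q$ be a simple path in $P$ from that entrance to the anchor of $P$. The path $Q$ crosses $M$ gadgets, each from its entrance to an exit. We claim that $P$ contains a vertex of weight 1 in each of them.

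Suppose this fails in one of these gadgets. There $Q$ runs from $s_0$ to $s_\nu$, using the upper or the lower path of every variable. Consider the truth assignment that makes the literals on these paths false. Some clause is unsatisfied, so all neighbors of its vertex lie on $Q$. The part containing this clause vertex also contains an anchor, and therefore contains one of those neighbors. So that part is $P$, contrary to our supposition.

The claim gives $w(P)\ge M+M$, a contradiction.

### 5.3 Unit weights

Let a constructed instance have $n$ vertices. Attach $n\,w(v)$ new leaves to each vertex $v$, give all vertices weight 1, and keep $k$. The graph remains planar. For both objectives, the new optimum satisfies
$$|\mathrm{OPT}'-n\cdot\mathrm{OPT}|\le n. \tag{5}$$

To see this, first keep every leaf with its neighbor. A part of old weight $W$ then has between $nW$ and $nW+n$ vertices. This gives one direction of (5) for each objective.

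For the other direction, note that a leaf separated from its neighbor is a singleton part.

- For Max-Min, a partition with such a part has value 1. Every other partition comes from a partition of the old graph.
- For Min-Max, at most $k\le n$ leaves are separated. Restricting to the old vertices gives a connected partition with at most $k$ parts. One of these has old weight at least $\mathrm{OPT}$, so the corresponding new part has at least $n\cdot\mathrm{OPT}-n$ vertices.

This proves (5). For either objective, the optima in the satisfiable and unsatisfiable cases are therefore separated by a factor of at least
$$\frac{2M-1}{M+3}.$$
This exceeds $2-\varepsilon$ for sufficiently large constant $M$. ∎

Exact balanced partition of planar graphs has long been known to be NP-hard [9]. Theorems 1 and 2 show that, unless P = NP, the best constant approximation ratio is exactly 2 for both objectives, on planar graphs as well as on general graphs.
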